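\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\p}{\partial}

\title[Exclusion with slow bonds: a short proof]{A short proof of the
hydrodynamic limit for symmetric exclusion with slow bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study symmetric exclusion on the discrete torus with $N$ sites when
finitely many bonds have conductance $N^{-\beta}$ and the others have
conductance one. Franco, Gon\c{c}alves and Neumann showed that the density
follows the heat equation if $\beta<1$, an equation driven by
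$\frac{d}{dx}\frac{d}{dW}$ if $\beta=1$, and the heat equation with Neumann
conditions if $\beta>1$. We give a short, self-contained proof of this
theorem. One explicit correction of the eigenfunctions of the limit equation,
followed by one martingale estimate, covers all three regimes. The proof needs
no tightness, no entropy or replacement lemma, and no limit theorem for the
underlying random walk.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about particle systems in inhomogeneous media is how strong a
microscopic defect must be to show up in the hydrodynamic equation. For
symmetric exclusion with finitely many bonds of conductance $N^{-\beta}$,
Franco, Gon\c{c}alves and Neumann \cite{fgn} gave a complete answer. On the
diffusive scale these bonds are invisible if $\beta<1$, partly permeable if
$\beta=1$, and impermeable if $\beta>1$. Our purpose is to prove their theorem
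by an elementary argument.

Let us first recall the available methods. The proof in \cite{fgn} uses the
entropy method. It establishes tightness, two replacement lemmas and an energy
estimate, characterizes the limit points separately in each regime, and ends
with uniqueness of weak solutions. The case $\beta=1$ is also contained in
\cite{fl}, and is recast with Robin boundary conditions in \cite{fgn2}.

Two other methods apply to general symmetric conductances. The duality argument
of Nagy \cite{n} and Faggionato \cite{f1,f2} is short, but it takes as input
the convergence of the semigroup of one particle. That is a separate theorem.
In \cite{f1,fjl} it is obtained from Stone's theory of time-changed Brownian
motions \cite{s}, and for the walk on $\bb Z$ with one slow bond the scaling
limit is the subject of \cite{efs}. The method of the corrected empirical
measure \cite{jl,gj} adapts the test functions to the conductances. In its
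general form \cite{j}, it takes as input the $\Gamma$-convergence of the
Dirichlet forms, and then goes through tightness and uniqueness of limit
points.

In this paper neither input is needed. Their place is taken by the following
observation. Suppose that a test function $F$ has jump $[F]$ and slope $F'(b)$
at the position $b$ of a slow bond. We want to give its lattice version an
increment $j_N$ across that bond. To stay close to $F$, and to make the flux
through the bond match the flux through its neighbors, we need
\begin{equation}\label{idea}
j_N\to [F]\qquad\text{and}\qquad N^{1-\beta}j_N\to F'(b)\,.
\end{equation}
Such numbers exist exactly when $[F]=0$ if $\beta<1$, when $[F]=F'(b)$ if
$\beta=1$, and when $F'(b)=0$ if $\beta>1$. These are the three boundary
conditions of the theorem. We apply this to the eigenfunctions of the limit
equation. Dynkin's formula then shows that each Fourier coefficient of the
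empirical measure decays, up to a vanishing error, at the right exponential
rate. This identifies the limit directly, without passing to subsequences.

Several ingredients are borrowed. For $\beta\le 1$, our lattice test function
is a periodic form of the one-dimensional corrector of Jara and Landim
\cite{jl}. Following the exclusion process through one-particle eigenfunctions
is familiar from Wilson's work on mixing times \cite{w}. The eigenbasis of
$\frac{d}{dx}\frac{d}{dW}$ appears in \cite{fl}, and \cite{fgn} uses it to
prove uniqueness when $\beta=1$. What we add is the correction \eqref{idea},
valid for every $\beta$, and the remark that applying it to eigenfunctions
gives the whole theorem. No result of these papers is used below. We rely only
on textbook facts: Dynkin's formula, the inequalities of Doob and Gronwall,
Fourier series, and, for $\beta=1$, the Arzel\`a--Ascoli theorem and the
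spectral theorem for compact symmetric operators.

The paper is organized in the following way. Section \ref{s2} presents the
model and the theorem. Section \ref{s3} writes the limit as a series and
reduces the theorem to two propositions. The corrected test functions are built
in Section \ref{s4}, and convergence is proved in Section \ref{s5}. Section
\ref{s6} shows that the series is the unique weak solution. The Appendix
constructs the eigenbasis for $\beta=1$.

\section{Notation and Results}\label{s2}

Write $\bb T=\bb R/\bb Z$ and $\bb T_N=\bb Z/N\bb Z$. Fix $T>0$,
$\beta\in[0,\infty)$ and points $0\le b_1<\dots<b_k<1$, and put
$b_{k+1}=b_1+1$. The intervals $(b_i,b_{i+1})$ will be called \emph{arcs}. Let
$x_i\in\bb T_N$ be the site such that
$b_i\in(\frac{x_i}{N},\frac{x_i+1}{N}]$ in $\bb T$. We take $N$ so large that
these sites are distinct. The conductance of the bond between $x$ and $x+1$ is
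\begin{equation*}
\xi_x=\begin{cases}
N^{-\beta}, & \text{if } x\in\{x_1,\dots,x_k\},\\
1, & \text{otherwise.}
\end{cases}
\end{equation*}
The exclusion process with slow bonds, in the diffusive time scale, is the
Markov chain $\{\eta_t:t\ge0\}$ on $\{0,1\}^{\bb T_N}$ which exchanges the
values $\eta(x)$ and $\eta(x+1)$ at rate $N^2\xi_x$, for each $x\in\bb T_N$.
When the initial law is $\mu_N$, we write $\bb P^\beta_{\mu_N}$ and
$\bb E^\beta_{\mu_N}$ for probability and expectation. The inner product and
norm of $L^2(\bb T)$ are $\<\cdot,\cdot\>$ and $\|\cdot\|_2$.

\begin{definition}
Let $\gamma:\bb T\to[0,1]$ be measurable. The laws $\mu_N$ are associated to
$\gamma$ if, for every $H\in C(\bb T)$, the variable
$\frac1N\sum_{x}H(\frac xN)\eta(x)$ converges to $\<\gamma,H\>$ in
$\mu_N$-probability.
\end{definition}

\subsection{The Operator $\frac{d}{dx}\frac{d}{dW}$}

Let $W(du)=du+\sum_{i=1}^k\delta_{b_i}(du)$, a measure on $\bb T$. The space
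$\mc H^1_W$ consists of the functions
\begin{equation}\label{domain}
F(u)=a+\int_{(0,u]}g\,dW,\qquad\text{where}\quad g(v)=c+\int_0^v f(z)\,dz,
\end{equation}
with $a,c\in\bb R$ and $f\in L^2(\bb T)$ subject to
\begin{equation}\label{periodic}
\int_0^1 f(z)\,dz=0,\qquad \int_{(0,1]}g\,dW=0.
\end{equation}
For such a function, $\frac{d}{dx}\frac{d}{dW}F=f$.

\subsection{The hydrodynamical equations}

We use the notions of weak solution of \cite{fgn}. Write
$\rho_t=\rho(t,\cdot)$. Two solutions are identified if, for each $t$, they
agree almost everywhere. To treat the first two regimes together, set
\begin{equation*}
(\mc A,\mc D)=\big(\p_u^2,\,C^2(\bb T)\big)\ \text{ if }\beta<1,\qquad
(\mc A,\mc D)=\big(\tfrac{d}{dx}\tfrac{d}{dW},\,\mc H^1_W\big)\
\text{ if }\beta=1.
\end{equation*}

\begin{definition}
A bounded measurable $\rho:[0,T]\times\bb T\to\bb R$ is a weak solution of
\begin{equation}\label{edpA}
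\p_t\rho=\mc A\rho,\qquad \rho_0=\gamma,
\end{equation}
if, for all $t\in[0,T]$ and $H\in\mc D$,
\begin{equation}\label{intA}
\<\rho_t,H\>-\<\gamma,H\>=\int_0^t\<\rho_s,\mc AH\>\,ds.
\end{equation}
\end{definition}

Let $L^2(0,T;\mc H^1(a,b))$ be the space of functions in
$L^2([0,T]\times[a,b])$ whose weak derivative in $u$ is also square integrable.
Since $\sup|f|\le C\|f\|_{\mc H^1(a,b)}$, the boundary values at $a$ and at $b$
define continuous maps from this space to $L^2(0,T)$.

\begin{definition}
A bounded measurable $\rho:[0,T]\times[a,b]\to\bb R$ is a weak solution of
\begin{equation}\label{edpN}
\p_t\rho=\p_u^2\rho,\qquad \rho_0=\gamma,\qquad
\p_u\rho_t(a)=\p_u\rho_t(b)=0,
\end{equation}
if $\rho\in L^2(0,T;\mc H^1(a,b))$ and, for all $t\in[0,T]$ and
$H\in C^{1,2}([0,T]\times[a,b])$,
\begin{equation}\label{intN}
\begin{split}
\int_a^b(\rho_tH_t-\gamma H_0)\,du
={}&\int_0^t\!\!\int_a^b\rho_s\,(\p_u^2H_s+\p_sH_s)\,du\,ds\\
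&-\int_0^t\big\{\rho_s(b^-)\,\p_uH_s(b)-\rho_s(a^+)\,\p_uH_s(a)\big\}\,ds.
\end{split}
\end{equation}
\end{definition}

The result to be proved is the following.

\begin{theorem}[Franco, Gon\c{c}alves and Neumann]\label{t1}
Let $\beta\in[0,\infty)$, and let the laws $\mu_N$ be associated to a
measurable profile $\gamma:\bb T\to[0,1]$. For all $t\in[0,T]$, $\delta>0$ and
$H\in C(\bb T)$,
\begin{equation*}
\lim_{N\to\infty}\bb P^\beta_{\mu_N}\Big[\,\Big|\frac1N\sum_{x\in\bb T_N}
H(\tfrac xN)\,\eta_t(x)-\int_{\bb T}H(u)\,\rho(t,u)\,du\Big|>\delta\Big]=0,
\end{equation*}
where $\rho$ is the unique weak solution
\begin{itemize}
\item of \eqref{edpA} with $\mc A=\p_u^2$, if $\beta\in[0,1)$;
\item of \eqref{edpA} with $\mc A=\frac{d}{dx}\frac{d}{dW}$, if $\beta=1$;
\item of \eqref{edpN} on each $[0,T]\times[b_i,b_{i+1}]$, if
$\beta\in(1,\infty)$.
\end{itemize}
\end{theorem}

\begin{remark}
Existence and uniqueness of $\rho$ are part of what we prove. The profile
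$\gamma$ is assumed continuous in \cite{fgn}, which is not needed here.
\end{remark}

\section{Scaling Limit}\label{s3}

For $G:\bb T_N\to\bb R$, put
\begin{equation*}
\<\pi^N_t,G\>=\frac1N\sum_{x\in\bb T_N}G(x)\,\eta_t(x),\qquad
\nabla G(x)=G(x+1)-G(x).
\end{equation*}
In these two expressions, a function $H$ on $\bb T$ stands for
$x\mapsto H(\frac xN)$. Thus $\pi^N_t$ is the empirical measure. The jump of a
function $F$ at $b_i$ is denoted by $[F]_i=F(b_i^+)-F(b_i^-)$.

\begin{definition}
A right-continuous $F:\bb T\to\bb R$ is a mode with eigenvalue $\lambda\ge0$ if
$F''=-\lambda F$ on each arc, $F'$ extends to a continuous function on $\bb T$,
and, for every $i$,
\begin{equation}\label{bc}
\begin{cases}
[F]_i=0, & \text{if }\beta<1,\\
[F]_i=F'(b_i), & \text{if }\beta=1,\\
F'(b_i)=0, & \text{if }\beta>1.
\end{cases}
\end{equation}
\end{definition}

On each arc a mode is trigonometric or affine, so it has bounded variation on
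$\bb T$. Moreover, on any interval $(u,v]$ of the torus,
\begin{equation}\label{ftc}
F(v)-F(u)=\int_u^vF'(z)\,dz+\sum_{b_i\in(u,v]}[F]_i,\qquad
F'(v)-F'(u)=-\lambda\int_u^vF(z)\,dz.
\end{equation}

In each regime, $L^2(\bb T)$ has an orthonormal basis $\{F_n:n\ge1\}$ of modes.
We take, after normalization:
\begin{itemize}
\item if $\beta<1$, the functions $1$, $\cos(2\pi mu)$ and $\sin(2\pi mu)$, for
$m\ge1$;
\item if $\beta=1$, the eigenfunctions of $\frac{d}{dx}\frac{d}{dW}$ given by
Proposition \ref{basis};
\item if $\beta>1$, the functions
$\mathbf 1_{[b_i,b_{i+1})}(u)\cos\big(\pi m\frac{u-b_i}{b_{i+1}-b_i}\big)$, for
$m\ge0$ and $1\le i\le k$.
\end{itemize}
Let $\lambda_n$ be the eigenvalue of $F_n$, and define
\begin{equation}\label{series}
\rho_t=\sum_{n\ge1}e^{-\lambda_nt}\,\<\gamma,F_n\>\,F_n.
\end{equation}
The series converges in $L^2(\bb T)$, uniformly in $t\ge0$. It satisfies
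$\rho_0=\gamma$ and $\|\rho_t\|_2\le\|\gamma\|_2\le1$. From now on, $\rho$
denotes this function. By Markov's inequality, Theorem \ref{t1} follows from
the next two propositions, which are proved in Sections \ref{s5} and \ref{s6}.

\begin{proposition}\label{conv}
For every Riemann integrable $H:\bb T\to\bb R$,
\begin{equation*}
\lim_{N\to\infty}\bb E^\beta_{\mu_N}\Big[\sup_{0\le t\le T}
\big|\<\pi^N_t,H\>-\<\rho_t,H\>\big|\Big]=0.
\end{equation*}
\end{proposition}

\begin{proposition}\label{pde}
For each $\beta$, the function \eqref{series} is the unique weak solution of
the equation listed in Theorem \ref{t1}.
\end{proposition}

\section{Corrected Test Functions}\label{s4}

The next lemma approximates a mode $F$ by a lattice function whose flux is
$F'$, up to a constant and a small error on the slow bonds. All limits are
taken as $N\to\infty$.

\begin{lemma}\label{corr}
Let $F$ be a mode. There are functions $G_N:\bb T_N\to\bb R$ with
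$G_N(0)=F(0)$, and numbers $c_N\to0$, such that, with
$q_N(x)=N\xi_x\nabla G_N(x)$,
\begin{align}
&\sum_{x\in\bb T_N}\big|\nabla G_N(x)-\nabla F(x)\big|\to0,\label{close}\\
&\sum_{x\in\bb T_N}\big|q_N(x)+c_N-F'(\tfrac xN)\big|\to0.\label{flux}
\end{align}
\end{lemma}

\begin{proof}
We prescribe the increments. Put $d_N(x)=\frac1NF'(\frac xN)$ for
$x\notin\{x_1,\dots,x_k\}$, and
\begin{equation*}
d_N(x_i)=\begin{cases}
N^{\beta-1}F'(b_i), & \text{if }\beta\le1,\\
[F]_i, & \text{if }\beta>1.
\end{cases}
\end{equation*}
By \eqref{bc}, in all three regimes,
\begin{equation}\label{key}
d_N(x_i)\to[F]_i\qquad\text{and}\qquad N^{1-\beta}d_N(x_i)\to F'(b_i).
\end{equation}
By \eqref{ftc}, we have $|d_N(x)-\nabla F(x)|\le\lambda\|F\|_\infty N^{-2}$ for
$x\notin\{x_1,\dots,x_k\}$, and $\nabla F(x_i)\to[F]_i$. The first limit in
\eqref{key} therefore gives
\begin{equation*}
\eps_N:=\sum_{x\in\bb T_N}|d_N(x)-\nabla F(x)|\to0.
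\end{equation*}
Let $c_N=\sum_xd_N(x)$. Since $\sum_x\nabla F(x)=0$, we have $|c_N|\le\eps_N$.
The numbers $d_N(x)-c_N/N$ add up to zero around the torus, so we may define
$G_N$ by
\begin{equation*}
G_N(0)=F(0),\qquad \nabla G_N(x)=d_N(x)-\frac{c_N}{N}.
\end{equation*}
The sum in \eqref{close} is at most $2\eps_N$. In \eqref{flux}, the terms with
$x\notin\{x_1,\dots,x_k\}$ are exactly zero. The other $k$ terms tend to zero,
because the second limit in \eqref{key} gives
$q_N(x_i)=N^{1-\beta}d_N(x_i)-N^{-\beta}c_N\to F'(b_i)$.
\end{proof}

\section{Characterization of the Limit}\label{s5}

The arguments of this section are the same for every $\beta$.

\begin{lemma}\label{ode}
Let $F$ be a mode with eigenvalue $\lambda$, and set
\begin{equation*}
R^N_t=\<\pi^N_t,F\>-\<\pi^N_0,F\>+\lambda\int_0^t\<\pi^N_s,F\>\,ds.
\end{equation*}
Then $\bb E^\beta_{\mu_N}\big[\sup_{t\le T}|R^N_t|\big]\to0$.
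\end{lemma}

\begin{proof}
Take $G_N$, $q_N$ and $c_N$ from Lemma \ref{corr}. An exchange between $x$ and
$x+1$ occurs at rate $N^2\xi_x$ and changes $\<\pi^N,G_N\>$ by
$\frac1N\nabla G_N(x)\{\eta(x)-\eta(x+1)\}$. By Dynkin's formula,
\begin{equation*}
M^N_t=\<\pi^N_t,G_N\>-\<\pi^N_0,G_N\>
-\int_0^t\sum_xq_N(x)\{\eta_s(x)-\eta_s(x+1)\}\,ds
\end{equation*}
is a martingale. Its predictable quadratic variation is the time integral of
the sum of the rates times the squared jumps. Hence
\begin{equation*}
\bb E^\beta_{\mu_N}\big[(M^N_T)^2\big]\le T\sum_x\xi_x\big(\nabla G_N(x)\big)^2
\le\frac TN\,\max_x|q_N(x)|\,\sum_x|\nabla G_N(x)|.
\end{equation*}
The maximum is bounded in $N$ by \eqref{flux}. So is the last sum, by
\eqref{close} and because $F$ has bounded variation. Doob's inequality gives
$\bb E^\beta_{\mu_N}[\sup_{t\le T}|M^N_t|]\to0$.

We now compare $M^N$ with $R^N$. Since $\sum_x\{\eta(x)-\eta(x+1)\}=0$, adding
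$c_N$ to $q_N$ does not change the integrand in $M^N_t$. Therefore, uniformly
in $\eta\in\{0,1\}^{\bb T_N}$,
\begin{align*}
\sum_xq_N(x)\{\eta(x)-\eta(x+1)\}
&=\sum_xF'(\tfrac xN)\{\eta(x)-\eta(x+1)\}+o(1)\\
&=-\lambda\sum_x\eta(x)\int_{(x-1)/N}^{x/N}F(u)\,du+o(1)\\
&=-\frac\lambda N\sum_x\eta(x)F(\tfrac xN)+o(1).
\end{align*}
The first line uses \eqref{flux}, the second is a summation by parts followed
by \eqref{ftc}, and the third uses the bounded variation of $F$. Finally,
\eqref{close} and $G_N(0)=F(0)$ imply $\max_x|G_N(x)-F(\frac xN)|\to0$. Thus
$\sup_{t\le T}|R^N_t-M^N_t|$ is bounded by a deterministic sequence which tends
to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conv}]
For $\tau\in\{0,T\}$, define a seminorm on the Riemann integrable functions by
\begin{equation*}
\Phi_\tau(H)=\varlimsup_{N\to\infty}\bb E^\beta_{\mu_N}
\Big[\sup_{0\le t\le\tau}\big|\<\pi^N_t,H\>-\<\rho_t,H\>\big|\Big].
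\end{equation*}
We have $|\<\pi^N_t,H\>|\le\frac1N\sum_x|H(\frac xN)|\to\int_{\bb T}|H|\,du$
and $\|\rho_t\|_2\le1$, so that $\Phi_\tau(H)\le2\|H\|_2$. Consequently, if
$\Phi_\tau$ vanishes on a family whose span is dense in $L^2(\bb T)$, then it
vanishes identically.

By hypothesis and bounded convergence, $\Phi_0$ vanishes on $C(\bb T)$. Hence
$\Phi_0\equiv0$. Now fix $n$ and put $Y_t=\<\pi^N_t,F_n\>-\<\rho_t,F_n\>$.
Since $\<\rho_t,F_n\>=e^{-\lambda_nt}\<\gamma,F_n\>$,
\begin{equation*}
Y_t=Y_0-\lambda_n\int_0^tY_s\,ds+R^N_t,
\end{equation*}
with $R^N$ as in Lemma \ref{ode} for the mode $F_n$. By Gronwall's inequality,
\begin{equation*}
\sup_{t\le T}|Y_t|\le e^{\lambda_nT}\Big(|Y_0|+\sup_{t\le T}|R^N_t|\Big).
\end{equation*}
Lemma \ref{ode} then gives $\Phi_T(F_n)\le e^{\lambda_nT}\Phi_0(F_n)=0$. The
$F_n$ form a basis, so $\Phi_T\equiv0$.
\end{proof}

\section{Existence and Uniqueness of Weak Solutions}\label{s6}

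Here we prove Proposition \ref{pde}, by separation of variables.

\subsection{Uniqueness}

Let $\tilde\rho$ be a weak solution. If $\beta\le1$, then $F_n\in\mc D$ and
$\mc AF_n=-\lambda_nF_n$, and we take $H=F_n$ in \eqref{intA}. If $\beta>1$,
each $F_n$ is a cosine on one arc, and we take this cosine as $H$ in
\eqref{intN}. The boundary terms then vanish. In either case,
\begin{equation*}
\<\tilde\rho_t,F_n\>=\<\gamma,F_n\>-\lambda_n\int_0^t\<\tilde\rho_s,F_n\>\,ds,
\end{equation*}
so $\<\tilde\rho_t,F_n\>=e^{-\lambda_nt}\<\gamma,F_n\>$. By completeness of the
$F_n$, or of the cosines on the given arc when $\beta>1$, we get
$\tilde\rho_t=\rho_t$ almost everywhere, for each $t$.

\subsection{Existence}

For continuous $H\ge0$ we have
$0\le\<\pi^N_t,H\>\le\frac1N\sum_xH(\frac xN)$. By Proposition \ref{conv},
$0\le\<\rho_t,H\>\le\int_{\bb T}H\,du$, and so $0\le\rho_t\le1$ almost
everywhere. The map $t\mapsto\rho_t$ is continuous in $L^2(\bb T)$. Hence
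$\varlimsup_{m\to\infty} m\int_u^{u+1/m}\rho_t(z)\,dz$ is a bounded, jointly
measurable version of $\rho$.

Let $\rho^m$ be the sum of the first $m$ terms of \eqref{series}. If
$\beta\le1$, the operator $\mc A$ is symmetric on $\mc D$; for $\beta=1$ this
is in Proposition \ref{basis}. Thus $\<F_n,\mc AH\>=-\lambda_n\<F_n,H\>$ for
$H\in\mc D$, and $\rho^m$ satisfies \eqref{intA} with $\rho^m_0$ in place of
$\gamma$. Since $\rho^m_t\to\rho_t$ in $L^2(\bb T)$ uniformly in $t$, the
function $\rho$ satisfies \eqref{intA}.

If $\beta>1$, then on each arc $\rho^m$ is a smooth solution of the heat
equation whose space derivative vanishes at both ends. Integrating by parts, we
see that it satisfies \eqref{intN} with $\rho^m_0$ in place of $\gamma$. The
derivatives $F_n'$ are orthogonal, and $\|F_n'\|_2^2=\lambda_n$. So, for
$\ell<m$,
\begin{equation*}
\int_0^T\|\p_u\rho^m_t-\p_u\rho^\ell_t\|_2^2\,dt
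=\sum_{n=\ell+1}^m\<\gamma,F_n\>^2\int_0^T\lambda_ne^{-2\lambda_nt}\,dt
\le\frac12\sum_{n>\ell}\<\gamma,F_n\>^2,
\end{equation*}
where the derivatives are taken on the arcs. It follows that $\rho$ belongs to
each space $L^2(0,T;\mc H^1(b_i,b_{i+1}))$ and that $\rho^m\to\rho$ there. In
particular, the boundary values converge in $L^2(0,T)$. Every term of
\eqref{intN} therefore passes to the limit. This completes the proof of
Proposition \ref{pde}, and of Theorem \ref{t1}. \qed

\section{Appendix}

The following fact is known for much more general $W$, see \cite{fl}. In our
case it has a brief direct proof.

\begin{proposition}\label{basis}
Let $\beta=1$. The operator $\mc A=\frac{d}{dx}\frac{d}{dW}$ is symmetric on
$\mc H^1_W$, and $L^2(\bb T)$ has an orthonormal basis of modes
$F_n\in\mc H^1_W$ with $\mc AF_n=-\lambda_nF_n$.
\end{proposition}

\begin{proof}
Let $F,g,f$ be as in \eqref{domain}. By \eqref{periodic}, $g$ is continuous on
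$\bb T$ and $F$ is right-continuous on $\bb T$. Moreover,
\begin{equation}\label{struct}
F'=g\ \text{ on each arc},\qquad [F]_i=g(b_i),\qquad g'=f\ \text{ a.e.}
\end{equation}
For a second triple $\tilde F,\tilde g,\tilde f$, integration by parts on each
arc gives
\begin{equation}\label{green}
\<\mc AF,\tilde F\>=-\int_{\bb T}g\,\tilde g\,du
-\sum_{i=1}^kg(b_i)\,[\tilde F]_i=-\int_{\bb T}g\,\tilde g\,dW.
\end{equation}
This proves the symmetry.

Let $L^2_0$ be the subspace of functions of mean zero in $L^2(\bb T)$. Given
$f\in L^2_0$, exactly one value of $c$ in \eqref{domain} satisfies
\eqref{periodic}, and then exactly one value of $a$ gives $F$ mean zero. This
defines a linear map $K:L^2_0\to L^2_0$, $Kf=F$, with $\mc AKf=f$. By
\eqref{green}, $K$ is symmetric and $\<f,Kf\><0$ for $f\ne0$. From
\eqref{periodic} we get $|c|\le\|f\|_2$, whence
\begin{equation*}
\|F'\|_\infty=\|g\|_\infty\le2\|f\|_2,\qquad
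\|F\|_\infty\le\int_{\bb T}|g|\,dW\le2(k+1)\|f\|_2.
\end{equation*}
By the Arzel\`a--Ascoli theorem on each arc, $K$ is compact.

The spectral theorem now gives an orthonormal basis $\{f_n\}$ of $L^2_0$ with
$Kf_n=-f_n/\lambda_n$ and $\lambda_n>0$. The function
$F_n=-\lambda_nKf_n\in\mc H^1_W$ equals $f_n$ almost everywhere and satisfies
$\mc AF_n=-\lambda_nF_n$. By \eqref{struct}, it is a mode. The constant
function $1$, with eigenvalue $0$, completes the basis.
\end{proof}

\end{document}
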